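# Optimal stretched-exponential bounds in the generalized adiabatic theorem for extended lattice systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Teufel and Wesle proved an adiabatic theorem for gapped ground states of lattice fermions on $\mathbb Z^d$, driven at rate $\eta$ and subject to a perturbation of strength $\varepsilon$ that may close the gap. Their error is smaller than any power of $\varepsilon$ and $\eta$. For exponentially decaying interactions that are Gevrey-$\sigma$ in time, we construct super-adiabatic states whose error per unit time is at most
$$C\exp\big(-c\min\{\varepsilon^{-1/D},\eta^{-a},\eta^{-1/\sigma}\}\big)\qquad\text{for every } a<\tfrac{2}{d+2}.$$
Here $D=d$ for bounded perturbations and $D=d+1$ with a Lipschitz potential. Examples show that none of the exponents can be increased. In the static case, the lifetime $\exp(c\varepsilon^{-1/d})$ improves, for gapped ground states, the exponents below $1/(2d-1)$ obtained by Yin and Lucas.

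## 1. Setting and results

### 1.1 Setting

We use the framework of [1]. Let $\mathcal A$ be the CAR algebra over $\mathbb Z^d$, with finitely many modes per site and number operators $\hat n_x$. Let $\mathcal A_M$ be the subalgebra of a region $M$ and $\mathbb E_M$ the tracial conditional expectation onto it. Let $B_r(x)$ be the ball in the maximum norm. The algebra $\mathcal A_\infty$ consists of the elements for which all norms
$$\|A\|_{\nu,x}=\|A\|+\sup_{r\in\mathbb N_0}(1+r)^\nu\|A-\mathbb E_{B_r(x)}A\|$$
are finite.

An interaction $\Phi$ assigns a self-adjoint gauge-invariant $\Phi(M)\in\mathcal A_M$ to each finite $M$, and $\mathcal L_\Phi=\sum_M[\Phi(M),\cdot\,]$. Fix $b\in(0,1]$ and put
$$\|\Phi\|_{[\mu]}=\sup_x\sum_{M\ni x}|M|\,e^{\mu(\operatorname{diam}M)^b}\|\Phi(M)\|.$$

For $t$ in an interval $I$, let $H_t,H^1_t$ be interactions and $V_t=\sum_xv_t(x)\hat n_x$ a potential, all termwise smooth in $t$. For $\varepsilon\in[0,1]$ and $\eta\in(0,1]$, the dynamics is the cocycle with
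$$\partial_t\mathfrak U_{s,t}A=\tfrac i\eta\,\mathfrak U_{s,t}\mathcal L^\varepsilon_tA,\qquad \mathcal L_t^\varepsilon=\mathcal L_{H_t+\varepsilon(H^1_t+V_t)}.$$
We make two assumptions.

**(G)** The states $\omega_t$ satisfy (G1) and (G2) of [1]. That is, $\omega_t(A^*\mathcal L_{H_t}A)\ge g(\omega_t(A^*A)-|\omega_t(A)|^2)$ for some $g>0$. Moreover, $t\mapsto\omega_t(A)$ is differentiable for $A\in\mathcal A_\infty$, with $|\dot\omega_t(A)|\le C\|A\|_{\nu,0}$ for some $C,\nu$.

**(R)** There are $\mu>0$, $\sigma\ge1$ and $C_0\ge1$ such that, for all $k\ge0$ and $t\in I$,
$$\|\partial_t^kH_t\|_{[\mu]}+\|\partial_t^kH^1_t\|_{[\mu]}+\operatorname{Lip}(\partial_t^kv_t)\le C_0^{k+1}k!^\sigma .$$

Finite-range and exponentially decaying interactions correspond to $b=1$. Uniqueness of the ground state is not assumed.

### 1.2 Previous results

Building on [3, 4, 5], Theorem 3.1 of [1] assumes (G), smoothness and superpolynomial decay. It gives dressed states that follow the dynamics up to $C_n(\varepsilon^{n+1}+\eta^{n+1})$ times a polynomial in $|t-t_0|/\eta$, for every $n$. The constants $C_n$ are not controlled.

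The best rate I know for general gapped Hamiltonians is due to Yin and Lucas [6]. For static bounded perturbations of finite spin systems, with interactions decaying exponentially in the diameter, they obtain a lifetime $\exp(\varepsilon^{-\alpha})$ for every $\alpha<1/(2d-1)$. They remark that this is likely not tight for $d>1$.

Longer lifetimes are known for special models: $\exp(c/\varepsilon)$ for commuting Hamiltonians with integer spectrum [7, 8], and $\exp(c\varepsilon^{-d})$ for Ising-type false vacua [9].

For slow driving, Nenciu's exponential estimates [10] are not uniform in the volume. A quantitative many-body expansion under Gevrey-2 hypotheses appears in [11, Appendix C]. I do not compare exponents with that work, but Theorem 3 shows that no bound for the class (R) can have larger exponents than those below.

### 1.3 New results

Let $D=d$ if $V\equiv0$ and $D=d+1$ otherwise. Put $a_*=2b/(d+2b)$.

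**Theorem 1.** Assume (G) and (R). Let $I'\subset I$ be an interval at positive distance from $\mathbb R\setminus I$; the case $I'=I=\mathbb R$ is allowed. Fix $0<a<a_*$ and put
$$\Xi=\min\{\varepsilon^{-b/D},\ \eta^{-a},\ \eta^{-1/\sigma}\}.$$
There are constants $C,c,p$ and automorphisms $\beta_t=\beta_t^{\varepsilon,\eta}$ such that the states $\rho_t=\omega_t\circ\beta_t$ satisfy the following, for all $\varepsilon,\eta$, all $t,t_0\in I'$, $z\in\mathbb Z^d$ and $A\in\mathcal A_\infty$.

1. $|\rho_t(A)-\rho_{t_0}(\mathfrak U_{t_0,t}A)|\le C\,e^{-c\,\Xi}\,\dfrac{|t-t_0|}{\eta}\,\|A\|_{p,z}$.
2. $|\rho_t(A)-\omega_t(A)|\le C(\varepsilon+\eta)\|A\|_{p,z}$.
3. $\beta_t$ is a circuit of depth $3\cdot5^d$ with gauge-invariant gates of diameter at most $C\,\Xi^{1/b}$. It depends on $t$ only through $\omega_t$ and the values and derivatives of $H,H^1,V$ at $t$. It is the identity if all these derivatives vanish and $H^1_t=V_t=0$. The state $\rho_t$ is constant on intervals where $H,H^1,V$ are constant.

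Taking constant families and $\eta$ sufficiently small gives the static statement.

**Corollary 2.** For time-independent data there is a state $\rho^\varepsilon=\omega\circ\beta^\varepsilon$ with $|\rho^\varepsilon(A)-\omega(A)|\le C\varepsilon\|A\|_{p,z}$ and
$$|\rho^\varepsilon(e^{iT\mathcal L^\varepsilon}A)-\rho^\varepsilon(A)|\le C|T|\exp(-c\,\varepsilon^{-b/D})\|A\|_{p,z}\qquad(T\in\mathbb R).$$

We state optimality without reference to any construction. Consider systems on $I=\mathbb R$ such that, for $t\le0$, $H_t$ is constant and $H^1_t=V_t=0$. Define the breakdown time
$$T_*(\varepsilon,\eta)=\inf\Big\{T\ge0:\ \sup_x|\omega_0(\mathfrak U_{0,\eta T}\hat n_x)-\omega_{\eta T}(\hat n_x)|\ge\tfrac14\Big\}.$$
Theorem 1 gives $T_*\ge c\,e^{c\Xi}$ for small $\varepsilon+\eta$.

**Theorem 3.** Let $d\ge1$, $b\in(0,1]$ and $\sigma>1$. For each of the following bounds there is such a system, satisfying (G) and (R), for which the bound holds along a sequence $\varepsilon_j\to0$ or $\eta_j\to0$.

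- (a) $T_*(\varepsilon_j,\eta)\le\eta^{-1}+\exp(C\varepsilon_j^{-b/d})$ for all $\eta$, with $V\equiv0$.
- (b) $T_*(\varepsilon_j,\eta)\le\eta^{-1}+\exp(C\varepsilon_j^{-b/(d+1)})$ for all $\eta$.
- (c) $T_*(0,\eta_j)\le\exp(C\eta_j^{-1/\sigma})$.
- (d) $T_*(0,\eta_j)\le\exp(C\eta_j^{-a_*})$.

Moreover, let $F(\varepsilon)>0$ grow faster than every power of $1/\varepsilon$. Then some system satisfying the hypotheses of [1] has $T_*(\varepsilon_j,\eta)\le\eta^{-1}+F(\varepsilon_j)$.

The last statement shows that a quantitative hypothesis such as (R) is necessary for any improvement of the rate in [1].

**Scope.** The examples for (a), (b) and (d) use many-body terms of unbounded range, so I do not claim optimality among finite-range models. The endpoint $a=a_*$ remains open. Unlike [1], the dressing is a circuit rather than a single exponential, and I do not track where the driving is localized. Unlike [6], I treat gapped ground states only, not arbitrary spectral gaps.

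**Method.** We do not expand in $\varepsilon$ or $\eta$. In a box of side $\ell\sim\Xi^{1/b}$, the perturbation is small as a quadratic form, and a local super-adiabatic state can be defined by evolution in complex time. A finite-depth circuit glues these local states together. The exponent $a_*$ comes from a form bound of order $\ell^{d/2}$, rather than $\ell^d$, for $\dot H$ in the box.

I borrow complex-time evolution from one-body adiabatic theory [12], Gaussian quasi-adiabatic continuation from [13], its decomposition into gates from [14], and filtered local energy terms from [15]. The form bound is modelled on Glaeser's inequality $|f'|^2\le2f\sup|f''|$ for $f\ge0$.

## 2. Preliminaries

Constants $C,c>0$ may change from line to line. They do not depend on $\varepsilon,\eta,t$ or on lattice positions. Rescaling energy and time, we take $g=1$.

As in [1], each finite set has a centre belonging to it; for a ball this is the midpoint. Let $\Phi_x$ be the sum of the terms of $\Phi$ with centre $x$, and let $\Phi_Z=\sum_{x\in Z}\Phi_x$. Put $\|\Phi\|_\nu=\sup_x\sum_{M\ni x}(1+\operatorname{diam}M)^\nu\|\Phi(M)\|$. We use the following facts about interactions for which all these norms are finite.

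**(F1)** [1, Lemmas 2.3, 2.4, 2.13, C.3, C.4 and Remark 2.12]. For $A\in\mathcal A_\infty$, $\mathbb E_{B_r(x)}A\to A$ in every norm $\|\cdot\|_{\nu,x}$. If $A$ or $B$ is even, then
$$\|[A,B]\|_{\nu,x}\le C_{\nu,m}\|A\|_{\nu+m,y}\|B\|_{\nu+m,x}(1+|x-y|)^{-m}.$$
Also $\|\Phi_x\|_{\nu,x}\le3\|\Phi\|_\nu$, $\mathcal L_\Phi A=\sum_x[\Phi_x,A]$, and
$$\|\mathcal L_\Phi A\|_{\nu,x}\le C_\nu\|\Phi\|_{\nu+d+1}\|A\|_{\nu+d+1,x}.$$
For gauge-invariant $A$, $\|\mathcal L_VA\|_{\nu,x}\le C_\nu\operatorname{Lip}(v)\|A\|_{\nu+d+2,x}$. Time derivatives may be taken termwise.

**(F2)** [1, Lemma 2.16]. A family of such interactions, plus Lipschitz potentials, generates a cocycle with $\|\alpha_{u,u'}A\|_{\nu,x}\le C_\nu(1+|u-u'|)^{C_\nu}\|A\|_{\nu,x}$. The constants are uniform for bounded families.

**(F3)** [2, Section 3] and [1, Lemma B.7]. The states $\omega_t$ are gauge-invariant, and $\omega_t=\omega_s\circ\alpha_{s,t}$. The cocycle $\alpha$ is generated by interactions $\Psi_t$ with $\sup_t\|\partial_t^k\Psi_t\|_\nu<\infty$ for all $k,\nu$. If $\dot H_t=0$, then $\Psi_t=0$.

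For a time-dependent interaction $G(u)$ and a finite set $Y$, let $G|_Y$ consist of the terms inside $Y$. Let $\mathcal U^Y_{u,u'}$ be the cocycle it generates.

**Lemma 4.** Suppose $\|G(u)\|_{[\mu']}\le J$, $A\in\mathcal A_{M_0}$ and $\operatorname{dist}(M_0,Y^c)\ge r>0$. Then
$$\|(\mathcal L_{G(s)}-\mathcal L_{G(s)|_Y})\,\mathcal U^Y_{s,u}A\|\le4J|Y|^2e^{2J|u-s|-\mu'(r/2)^b}\|A\|.$$

*Proof.* The Lieb–Robinson iteration [16] and subadditivity of $r\mapsto r^b$ give, for even $B\in\mathcal A_M$,
$$\|[\mathcal U^Y_{s,u}A,B]\|\le2|M_0|\,\|A\|\|B\|\,e^{2J|u-s|-\mu'\operatorname{dist}(M_0,M)^b}.$$
Only terms $G(s)(M)$ that meet both $Y$ and $Y^c$ contribute to the claim. Those of diameter at least $r/2$ have total norm at most $J|Y|e^{-\mu'(r/2)^b}$. The others have total norm at most $J|Y|$ and lie at distance at least $r/2$ from $M_0$. ∎

We combine this with Duhamel's formula. If a cocycle $\mathcal V$ has generator $i\mathcal L'_s$ on an algebra containing $\mathcal A_Y$, then
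$$\mathcal V_{u,u'}A-\mathcal U^Y_{u,u'}A=i\int_u^{u'}\mathcal V_{u,s}(\mathcal L'_s-\mathcal L_{G(s)|_Y})\,\mathcal U^Y_{s,u'}A\,ds.\tag{1}$$

When $t$ is fixed, we drop it and work in the GNS representation of $\omega$, with cyclic vector $\Omega$. The GNS Hamiltonian satisfies $\mathsf HA\Omega=(\mathcal L_HA)\Omega$ and $\mathsf H\ge1-|\Omega\rangle\langle\Omega|$. Also $\omega\circ\mathcal L_H=0$.

For $k=k^*\in\mathcal A_\infty$, the commutator $[\mathsf H,k]=\mathcal L_Hk$ is bounded. Expanding $e^{-isk}\mathsf He^{isk}\ge0$ to second order in $s$ gives the form inequality
$$\pm s\,i\mathcal L_Hk\le\mathsf H+s^2\|[k,\mathcal L_Hk]\|.\tag{2}$$

Let $\tau_u=e^{iu\mathcal L_H}$. For a rapidly decaying probability density $\varphi$, define
$$\mathcal F_\varphi A=\int\varphi(u)\tau_uA\,du-\omega(A),\qquad\mathcal I_\varphi A=-\int\varphi(u)\int_0^u\tau_{u'}A\,du'\,du.$$
Then
$$A-\omega(A)=\mathcal F_\varphi A+i\mathcal L_H\mathcal I_\varphi A.\tag{3}$$
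We use two choices of $\varphi$.

- $\mathcal F,\mathcal I$ refer to a fixed Schwartz density whose Fourier transform is supported in $(-1,1)$. Then $(\mathcal FA)\Omega=0$.
- $\mathcal F_m,\mathcal I_m$ refer to the centred Gaussian of variance $m\ge1$. Then $\|(\mathcal F_mA)\Omega\|\le e^{-m/2}\|A\|$.

By (F2), these maps are bounded in each norm $\|\cdot\|_{\nu,x}$, by $C_\nu$ and by $C_\nu m^{C_\nu}$ respectively.

## 3. Finite-dimensional estimates

Let $n$ be a large integer. A quantity is *negligible* if its norm is at most $Ce^{-cn}$, and $\approx$ means equality up to a negligible error. No constant in this section depends on the dimension.

Let $\chi$ be the Fourier transform, normalized by $\chi(0)=1$, of a smooth even probability density supported in $[-\frac1{16},\frac1{16}]$. Put
$$\gamma(u)=\frac{\sin(u/4)}{\pi u}\,\chi(u)\,e^{-u^2/n},\qquad\int_\gamma F(u):=\int_{-n/2}^{n/2}\gamma(u)F(u)\,du.$$
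On the real line, $\gamma$ is real and every moment of $|\gamma|$ is bounded uniformly in $n$. In this section we write $u=x+iy$.

**Lemma 5.** Let $F$ be holomorphic on the rectangle in question.

- (a) If $\|F\|\le Ce^{-y/2}$ for $|x|\le n/2$, $0\le y\le n/16$, then $\int_\gamma F\approx0$.
- (b) If $\|F\|\le Ce^{|y|/16}$ for $|x|\le n/2$, $|y|\le n/16$, then $\int_\gamma F\approx F(0)$.

*Proof.* On these rectangles, $|\chi(u)e^{-u^2/n}|\le e^{|y|/8-x^2/n}$. In (a), move the contour to the other three sides. There the integrand is at most $Ce^{-y/8-x^2/n}$, which is negligible.

In (b), indent the contour below $0$ and split the sine into exponentials. Move the part with $e^{iu/4}$ upwards, which picks up the residue $F(0)$, and move the other part downwards. On the new contours the integrands are at most $Ce^{-|y|/16-x^2/n}$. ∎

Let $\Omega$ be a unit vector in a finite-dimensional Hilbert space. Let $h(u)$ be an entire matrix function, Hermitian for real $u$. We call $h$ *admissible* if $h(u)=h_0+w(u)+e(u)$, where $e$ is an entire scalar function that is real on $\mathbb R$, and
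$$h_0\ge1-|\Omega\rangle\langle\Omega|,\qquad\langle\Omega,h_0\Omega\rangle\le10^{-3},\qquad\sup_{|u|\le n}\|(h_0+1)^{-1/2}w(u)(h_0+1)^{-1/2}\|\le10^{-3}.$$
Let $U(u,u')$ solve $i\partial_uU=h(u)U$ with $U(u',u')=1$, for complex times. Define
$$\psi_h=\frac{U(0,in)\Omega}{\|U(0,in)\Omega\|},\qquad\langle A\rangle_h=\langle\psi_h,A\psi_h\rangle,\qquad\mathcal U^h_uA=U(0,u)AU(u,0).$$

**Lemma 6.** Let $h$ be admissible and $\|A\|\le1$.

- (a) For real $|u_0|\le1$, we have $\big(\int_\gamma\mathcal U^h_{u_0+u}A\big)\psi_h\approx\langle\mathcal U^h_{u_0}A\rangle_h\,\psi_h$.
- (b) Suppose $h^s=h+sX$ is admissible for $s\in[0,1]$, and $\|X(u)\|\le Cn^C$ for $|u|\le n$. Then
$$\partial_s\langle A\rangle_{h^s}\approx i\langle[A,K_s]\rangle_{h^s},\qquad K_s=\int_\gamma\int_0^u\mathcal U^{h^s}_{u'}X(u')\,du'.$$

*Proof.* Write $\psi=\psi_h$, and let $\perp$ denote the component orthogonal to $\psi$. Let $\Delta$ be the triangle with vertices $\pm n$ and $in$. We first show that, for every matrix $B$ and $u\in\Delta$,
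$$\|(\mathcal U^h_uB)\psi\|\le2e^{y/16}\|B\|,\qquad\|((\mathcal U^h_uB)\psi)^\perp\|\le4e^{-y/2}\|B\|.\tag{4}$$

*Reduction.* The scalar $e$ does not affect (4), so we drop it. By the min–max principle, $h_0$ has a lowest eigenvalue $E_0\in[0,10^{-3}]$, with unit eigenvector $\phi$, and its other eigenvalues are at least $1$. Move $E_0|\phi\rangle\langle\phi|$ from $h_0$ into $w$. Now $h_0\phi=0$, $h_0\ge1$ on the complement of $\phi$, and the relative bound on $w$ holds with $\delta=1/100$.

*Upper bounds.* Call a segment $u(s)=u'-i\zeta s$ in $\Delta$ *descending* if $|\zeta|=1$ and $\operatorname{Re}\zeta\ge2^{-1/2}$. Along it, solutions obey $f'=-\zeta hf$. The Hermitian part of $\zeta h$ is at least $(2^{-1/2}-\delta)h_0-\delta$. Its lowest eigenvalue is therefore at least $-\delta$, and the sum of its two lowest eigenvalues is at least $2/3$. So the propagator along the segment and its second exterior power satisfy
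$$\|U\|\le e^{\delta s},\qquad\|U\wedge U\|\le e^{-2s/3}.\tag{5}$$

*Lower bound.* Write $f=\alpha(\phi+\xi)$ with $\xi$ orthogonal to $\phi$, and put $E=\langle\xi,h_0\xi\rangle\ge\|\xi\|^2$. The equation for $f$ gives
$$|\alpha'/\alpha|=|\langle\phi,w(\phi+\xi)\rangle|\le\delta(1+2E).$$
As long as $\|\xi\|\le1$, it also gives
$$\tfrac12(\|\xi\|^2)'\le-2^{-1/2}E+2\delta(1+2E)\le-\tfrac12E+2\delta.$$
Hence the cone $\|\xi\|\le1$ is invariant, and within it $\int_0^sE\le1+4\delta s$. It follows that $|\alpha(s)|\ge e^{-2\delta(1+s)}|\alpha(0)|$, and so
$$\|f(s)\|\ge\tfrac12e^{-2\delta s}\|f(0)\|.\tag{6}$$

The vector $\Omega$ lies in the cone, and every $u\in\Delta$ is reached from $in$ by a descending segment. Thus $\psi(u)=U(u,0)\psi$ lies in the cone. Descend vertically from $u$ to $x$, where $\|\psi(x)\|=1$. Then (6) gives $\|\psi(u)\|\le2e^{2\delta y}$.

Now $(\mathcal U^h_uB)\psi=U(0,u)B\psi(u)$. The norm of its orthogonal component equals the norm of $(U\wedge U)(0,u)\,(\psi(u)\wedge B\psi(u))$. Since $U(0,x)$ is unitary, (5) proves (4).

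*Part (a).* Apply Lemma 5(a) to the orthogonal component. Apply Lemma 5(b) to $u\mapsto\langle\mathcal U^h_{u_0+u}A\rangle_h$. The bound in the lower half-plane follows from $\mathcal U^h_{\bar u}A=(\mathcal U^h_uA^*)^*$.

*Part (b).* Fix $s$, write $\psi=\psi_{h^s}$, and let
$$F(u)=\int_{in}^u\big((\mathcal U^{h^s}_{u'}X(u'))\psi\big)^\perp du'.$$
Duhamel's formula gives $(\partial_s\psi)^\perp=-iF(0)$. By (4), $\|F(u)\|\le Cn^Ce^{-y/2}$ on $\Delta$. Lemma 5 then gives
$$0\approx\int_\gamma F=F(0)\int_\gamma1+(K_s\psi)^\perp\approx F(0)+(K_s\psi)^\perp.$$
So $(\partial_s\psi)^\perp\approx(iK_s\psi)^\perp$. The components of $\partial_s\psi$ and $iK_s\psi$ along $\psi$ are purely imaginary, so they do not affect the derivative of an expectation. ∎

**Lemma 7.** Let $\rho,\rho'$ be states on a finite-dimensional $C^*$-algebra with $\|\rho-\rho'\|\le1$. Suppose that $B=B^*$ and real numbers $q,q'$ satisfy $\rho((B-q)^2)\le\delta^2$ and $\rho'((B-q')^2)\le\delta^2$. Then $|q-q'|\le6\delta$.

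*Proof.* By Chebyshev's inequality, the spectral event $|B-q|\le3\delta$ has $\rho$-probability at least $8/9$. Its $\rho'$-probability is therefore at least $8/9-1/2>1/9$. So it meets the event $|B-q'|\le3\delta$, which has $\rho'$-probability at least $8/9$. ∎

## 4. Two auxiliary interactions

Define $\kappa>0$ by $1/a=1+(d+\kappa)/(2b)$.

### 4.1 A penalty

For a large integer $\ell$, let $m=4d\log\ell$ and $f_x=\mathcal F_m\dot H_x$. Truncate $\dot H_x$ to $B_{r/2}(x)$, apply Lemma 4 and (1) with $Y=B_r(x)$, and integrate against the Gaussian. This gives
$$\|f_x-\mathbb E_{B_r(x)}f_x\|\le C\ell^Cr^{2d}e^{-\mu(r/4)^b}.$$
Take $r=\lceil(C_1\log\ell)^{1/b}\rceil$ with $C_1$ large, and put $p_x=\mathbb E_{B_r(x)}f_x$. For large $\ell$,
$$\|p_x\|\le C,\qquad\|f_x-p_x\|+\|p_x\Omega\|\le\ell^{-d}.\tag{7}$$
Let $P$ be the interaction with terms $P(B_r(x))=P_x=\ell^{-\kappa}p_x^2$. Put $\mu_1=\min\{1,\mu/2,\kappa/(8C_1)\}$. For large $\ell$, we have $\|P\|_{[\mu_1]}\le1$, and all terms of $P$ have diameter at most $\ell$.

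### 4.2 Parameters

Put $J=C_0+2$ and
$$n=\lfloor c_0\Xi\rfloor,\qquad\ell=\big\lceil2\big((2J+1)n/\mu_1\big)^{1/b}\big\rceil,\qquad R=15\cdot5^d\,\ell.$$
Then $n\le\ell^b\le Cn$, so a power of $\ell$ times a negligible quantity is negligible. The bound of Lemma 4 is negligible when $\mu'=\mu_1$, $r=\ell$, $|u-s|\le n$ and $|Y|\le C\ell^d$.

Given a small constant $\theta$, choose $c_0$ so that
$$\varepsilon\ell^D\le\theta,\qquad\eta n^\sigma\le\theta,\qquad\eta n\,\ell^{(d+\kappa)/2}\le\theta.\tag{8}$$
The constants multiplying $\theta$ below do not depend on $\theta$.

We may assume that $n$ exceeds any fixed constant. Otherwise $\varepsilon+\eta\ge c$, and we take $\beta_t=\mathrm{id}$. Parts 2 and 3 are then trivial. Part 1 follows from (F1) and (F3), by comparing both terms with $\omega_{t_0}(A)$.

For small $\theta$ and large $n$, all times used below lie in $I$, and the construction applies to every $t$ in a fixed neighbourhood of $I'$.

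### 4.3 The perturbation near time $t$

Let $\Phi_t=H_t+\varepsilon H^1_t$. Define the Taylor polynomial $\Phi_t[u]=\sum_{k\le n}(\eta u)^k\partial_t^k\Phi_t/k!$, and define $v_t[u]$ likewise. For $M$ with centre $x_M$, put
$$\Theta_M(u)=\varepsilon\sum_{x\in M}\hat n_x\int_0^u\big(v_t[u'](x)-v_t[u'](x_M)\big)\,du'.$$
For $\operatorname{diam}M\le\ell$, define
$$X(u)(M)=e^{i\Theta_M(u)}\,\Phi_t[u](M)\,e^{-i\Theta_M(u)}-H_t(M).$$
Set $X(u)(M)=0$ for larger $M$. These terms are entire in $u$ and self-adjoint for real $u$.

Let $|u|\le n$. By (8), the successive ratios of the numbers $(\eta|u|)^kC_0^{k+1}k!^{\sigma-1}$, $0\le k\le n+1$, are at most $1/e$. Hence
$$\|\Phi_t[u]-H_t-\eta u\dot H_t\|_{[\mu]}\le C(\varepsilon+\eta^2|u|^2),\qquad\operatorname{Lip}(v_t[u])\le C.$$
For real $u$, the Taylor remainders of $\Phi$ and $v$ are at most $Ce^{-n}$ in these seminorms.

Suppose $V\not\equiv0$ and $\varrho=\operatorname{diam}M\le\ell$. Then
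$$2\|\Theta_M(u)\|\le C\varepsilon|u|\varrho^{d+1}\le C\varepsilon\ell^{d+1}\varrho^b\le\tfrac\mu4\varrho^b.$$
So conjugation by $e^{i\Theta_M(u)}$ differs from the identity by at most $C\varepsilon|u|e^{\mu\varrho^b/2}$.

Let $\dot H^{\le}$ consist of the terms of $\dot H$ of diameter at most $\ell$. With or without a potential, we obtain
$$\|X(u)-\eta u\dot H^{\le}\|_{[\mu_1]}\le C\big(\varepsilon(1+|u|)^{D-d}+\eta^2|u|^2\big)\le C\theta\ell^{-d}.\tag{9}$$
In particular,
$$\|X(u)\|_{[\mu_1]}\le C(\varepsilon+\eta)(1+|u|)\le1.\tag{10}$$

Let $\mathfrak g_{t,t'}$ be the on-site cocycle generated by $\varepsilon V/\eta$, and put
$$\mathfrak V_{t,u}=\mathfrak U_{t,t+\eta u}\circ\mathfrak g_{t,t+\eta u}^{-1}.$$
As a function of real $u$, this evolution is generated by the interaction $M\mapsto\mathfrak g_{t,t+\eta u}(\Phi_{t+\eta u}(M))$. By gauge invariance, the remainder bounds and the decay of terms of diameter above $\ell$,
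$$\|\mathfrak g_{t,t+\eta u}\Phi_{t+\eta u}-H-X(u)\|_0\approx0\qquad(|u|\le n).\tag{11}$$

## 5. Local models

Fix $t$ and $z$. Write $B_r=B_r(z)$ and $\Lambda=B_{14R}$. Let $\Pi$ be the projection onto the finite-dimensional space $\mathcal K=\mathcal A_{B_{7R}}\Omega$. It commutes with $\mathcal A_{B_{7R}}$, which acts faithfully on $\mathcal K$. For weights $\lambda:\mathbb Z^d\to[0,1]$, put
$$S^\lambda=\sum_{x\in\Lambda}\lambda_x\big(\dot H_x-\omega(\dot H_x)\big).$$
Write $S$ for $S^\lambda$ with $\lambda\equiv1$.

**Lemma 8.**

- (a) For all weights, $\pm S^\lambda\le C\ell^{(d+\kappa)/2}(\mathsf H+P_\Lambda+1)$.
- (b) There is an operator $Q\ge0$ on $\mathcal K$ that commutes with $\mathcal A_{B_{7R}}$ and satisfies
$$\langle\Omega,Q\Omega\rangle\le C/\ell,\qquad\pm\Pi S\Pi\le C\ell^{d/2}(\Pi\mathsf H\Pi+Q+1).$$

*Proof of (a).* By (3) and (7),
$$S^\lambda=\sum_{x\in\Lambda}\lambda_xp_x+i\mathcal L_Hk+O(1),\qquad k=\sum_{x\in\Lambda}\lambda_x\mathcal I_m\dot H_x.$$
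By (F1), $\|[k,\mathcal L_Hk]\|\le C\ell^d(\log\ell)^C\le C\ell^{d+\kappa}$. Put $s=\ell^{-(d+\kappa)/2}$. The claim follows from (2) and $\pm p_x\le s^{-1}P_x+s\ell^\kappa$.

*Proof of (b).* We use the ground state property at neighbouring times. Define
$$j_x(s)=\mathcal F\big(\alpha_{t,t+s}H_{t+s,x}\big),$$
where $\mathcal F$ is the filter at the fixed time $t$. Then $j_x(s)\Omega=0$. By (F1)–(F3), $\|j_x(s)\|_{\nu,x}\le C_\nu$ and $\|j_x''(s)\|\le C$ for small $s$.

For $A\in\mathcal A_\infty$, put $A_u=\alpha_{t,t+s}^{-1}\tau_{-u}A$. Then
$$\sum_x\langle A\Omega,j_x(s)A\Omega\rangle=\sum_x\omega(A^*[j_x(s),A])=\int\varphi(u)\,\omega_{t+s}(A_u^*\mathcal L_{H_{t+s}}A_u)\,du.$$
Thus, as forms on $\mathcal A_\infty\Omega$,
$$\sum_xj_x(s)\ge0,\qquad\sum_xj_x(0)=\mathsf H.\tag{12}$$

Next, $\sum_{x\in\Lambda}j_x'(0)=\mathcal F(\dot H_\Lambda+i\mathcal L_\Psi H_\Lambda)$. In the sum
$$\mathcal L_\Psi H_\Lambda+\mathcal L_H\Psi_\Lambda=\sum_y\big([\Psi_y,H_\Lambda]+[H_y,\Psi_\Lambda]\big),$$
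the terms with $y\in\Lambda$ add up to zero. With (3), this gives
$$\sum_{x\in\Lambda}j_x'(0)=S-i\mathcal L_Hk+\sum_{y\notin\Lambda}Y_y,$$
where now
$$k=\mathcal I\dot H_\Lambda+\mathcal F\Psi_\Lambda,\qquad Y_y=i\mathcal F\big([\Psi_y,H_\Lambda]+[H_y,\Psi_\Lambda]\big).$$
By (F1), $\|[k,\mathcal L_Hk]\|\le C\ell^d$ and $\|Y_y\|_{\nu,y}\le C_\nu$.

Take $s=\ell^{-d/2}$. In (12), evaluated at $\pm s$, expand the terms with $x\in\Lambda$ to first order. The total remainder is at most $Cs^2|\Lambda|\le C$. Using (2), we get
$$\mp sS\le2\mathsf H+C+\sum_{y\notin\Lambda}O_y^\pm,\qquad O_y^\pm=j_y(\pm s)-j_y(0)\pm sY_y.\tag{13}$$

Each $O_y^\pm$ is self-adjoint and even, annihilates $\Omega$, and satisfies $\|O_y^\pm\|_{\nu,y}\le C_\nu$. Let $\tilde O_y^\pm=\mathbb E_{\mathbb Z^d\setminus B_{7R}}O_y^\pm$. Since $|y-z|>14R$, we have $\|O_y^\pm-\tilde O_y^\pm\|\le C_\nu|y-z|^{-\nu}$ for all $\nu$. Define
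$$Q=\sum_\pm\sum_{y\notin\Lambda}|y-z|^{d+1}\,\Pi(\tilde O_y^\pm)^2\Pi.$$
The sum converges on $\mathcal K$, because for $A\in\mathcal A_{B_{7R}}$,
$$\|\tilde O_y^\pm A\Omega\|=\|A\tilde O_y^\pm\Omega\|\le C_\nu\|A\|\,|y-z|^{-\nu}.$$
The case $A=1$ gives $\langle\Omega,Q\Omega\rangle\le C/\ell$. Each summand commutes with $\mathcal A_{B_{7R}}$. Finally, insert
$$\tilde O_y^\pm\le|y-z|^{-d-1}+|y-z|^{d+1}(\tilde O_y^\pm)^2$$
into (13) and compress to $\mathcal K$. ∎

For two weight functions $\lambda,\lambda'$, define the interaction
$$G(u)=H+\lambda X(u)+\lambda'P,$$
in which each term is multiplied by the weight at its centre. It satisfies $\|G(u)\|_{[\mu_1]}\le J$ for $|u|\le n$. Its *local model* at $z$ is the following operator on $\mathcal K$:
$$h(u)=\Pi\Big(\mathsf H+\sum_{x\in\Lambda}\big(\lambda_xX(u)_x+\lambda'_xP_x\big)\Big)\Pi+Q.$$

**Lemma 9.** The local model is admissible if $\lambda$ is constant or $\lambda'\equiv1$.

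*Proof.* Take $h_0=\Pi(\mathsf H+\sum_{x\in\Lambda}\lambda'_xP_x)\Pi+Q$ and $e(u)=\eta u\sum_{x\in\Lambda}\lambda_x\omega(\dot H_x)$. The conditions on $h_0$ follow from (7) and Lemma 8(b).

By (9), $w(u)=\eta u\,\Pi S^\lambda\Pi+O(\theta)$ in norm. Use Lemma 8(b) if $\lambda$ is constant and Lemma 8(a) if $\lambda'\equiv1$. By (8), the relative bound on $w$ is at most $C\theta\le10^{-3}$. ∎

For $A\in\mathcal A_{B_{7R}}$ we have $[h(u),A]=\Pi(\mathcal L_{G(u)}A)\Pi$. Lemma 4 and (1) therefore give
$$(\mathcal U^h_u)^{\pm1}A\approx(\mathcal U^Y_{0,u})^{\pm1}A\qquad(u\text{ real},\ |u|\le n).\tag{14}$$
This holds whenever $Y\subset B_{7R}$, $\|A\|\le C\ell^C$, and $A$ is supported at distance at least $\ell$ from $Y^c$. No bound on $\|Q\|$ is needed.

## 6. The circuit

Tile $\mathbb Z^d$ by cubes $Z$ of side $\ell$, and colour them by their indices modulo $5$. Let $Z^+$ be the $2\ell$-neighbourhood of $Z$. For cubes of one colour, the sets $Z^+$ are disjoint.

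We deform $H$ into $H+X(u)$ in three sweeps:

1. Raise $\lambda'$ from $0$ to $1$, keeping $\lambda\equiv0$.
2. Raise $\lambda$ from $0$ to $1$, keeping $\lambda'\equiv1$.
3. Lower $\lambda'$ from $1$ to $0$, keeping $\lambda\equiv1$.

Each sweep consists of $5^d$ steps. In each step, the weight changes linearly in $s\in[0,1]$ on the cubes of one colour. By Lemma 9, all local models along this path are admissible.

In a given step, write the interaction as $G^s(u)=G^0(u)+sW(u)$. For each cube $Z$ of the active colour, define
$$K_Z(s)=\int_\gamma\int_0^u\mathcal U^{Z^+}_{0,u'}\big(W(u')_Z\big)\,du',$$
where $\mathcal U^{Z^+}$ is generated by $G^s|_{Z^+}$. This is a self-adjoint gauge-invariant element of $\mathcal A_{Z^+}$.

Solve $\partial_sU_Z=iK_ZU_Z$ with $U_Z(0)=1$. The step defines the automorphism $A\mapsto U(1)^*AU(1)$, where $U=\prod_ZU_Z$. Only finitely many factors matter for a local $A$.

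Let $\beta_t$ be the composition of these automorphisms, with the first step leftmost. It does not depend on $z$. Both $\beta_t$ and its inverse enlarge supports by at most $R$. Part 3 of Theorem 1 follows from the construction and (F3).

**Proposition 10.** Let $h$ be the local model of $H+X(u)$ at $z$. Then $\rho_t(A)\approx\langle A\rangle_h$ for all $A\in\mathcal A_{B_{5R}}$ with $\|A\|\le1$.

*Proof. The initial model.* Let $h^{\rm in}=\Pi\mathsf H\Pi+Q$. Its vector is proportional to $e^{-nh^{\rm in}}\Omega$. Imaginary-time evolution lowers the normalized energy, so
$$1-|\langle\Omega,\psi_{h^{\rm in}}\rangle|^2\le\langle h^{\rm in}\rangle_{h^{\rm in}}\le10^{-3}.$$
Thus the vector states of $\psi_{h^{\rm in}}$ and $\Omega$ are at distance less than $1$.

The operator $\Pi\mathsf H\Pi$ is also admissible, has vector $\Omega$, and obeys (14) with the same local dynamics. Let $A=A^*\in\mathcal A_{B_{6R}}$ with $\|A\|\le1$. Apply Lemma 6(a) to both models, and then Lemma 7 to $\int_\gamma\mathcal U^{B_{7R}}_{0,u}A$. This gives $\langle A\rangle_{h^{\rm in}}\approx\omega(A)$. By linearity, the same holds without self-adjointness.

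*One step.* Let $h^s$ be the local model of $G^s$, and let $A\in\mathcal A_{B_{6R}}$ with $\|A\|\le1$. The generator in Lemma 6(b) is a sum over the boundedly many active cubes that meet $\Lambda$.

If $Z^+\subset B_{7R}$, the contribution of $Z$ is $\approx K_Z(s)$ by (14). Otherwise $Z^+$ is disjoint from $Y=B_{6R+\ell}$. Then $K_Z(s)$ commutes with $A$. The contribution of $Z$ has negligible commutator with $A$, because by (14) $(\mathcal U^{h^s}_u)^{-1}A$ lies in $\mathcal A_Y$ up to a negligible error. Hence
$$\partial_s\langle A\rangle_{h^s}\approx i\sum_Z\langle[A,K_Z(s)]\rangle_{h^s}.$$
For $A\in\mathcal A_{B_{6R-5\ell}}$, apply this to $A(s)=U(s)U(1)^*AU(1)U(s)^*$. The total derivative of $\langle A(s)\rangle_{h^s}$ is negligible, so
$$\langle A\rangle_{h^1}\approx\langle U(1)^*AU(1)\rangle_{h^0}.$$
Iterating over the $3\cdot5^d$ steps gives $\langle A\rangle_h\approx\langle\beta_tA\rangle_{h^{\rm in}}\approx\omega(\beta_tA)$. ∎

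**Proof of Theorem 1, part 2.** Let $A\in\mathcal A_{B_\ell}$ with $\|A\|\le1$. Use the local models $h^s$ of $H+sX(u)$, which are admissible by Lemma 9. By (14), (F1), (F2) and (10),
$$\big\|[A,\mathcal U^{h^s}_u(\Pi X(u)_\Lambda\Pi)]\big\|\le C(\varepsilon+\eta)(1+|u|)^C\|A\|_{d+1,z}+Ce^{-cn}.$$
The moments of $|\gamma|$ are uniformly bounded. So Lemma 6(b) and Proposition 10 give
$$|\rho_t(A)-\omega_t(A)|\le C(\varepsilon+\eta)\|A\|_{d+1,z}+Ce^{-cn}.$$
For a general $A$, truncation to $B_\ell$ costs at most $2\ell^{-p}\|A\|_{p,z}$. For large $p$, we have $e^{-cn}+\ell^{-p}\le C(\varepsilon+\eta)$. ∎

## 7. The Schrödinger equation on boxes

Let $\mathcal D$ and $\mathcal D_r(z)$ be the gauge-invariant parts of $\mathcal A_\infty$ and $\mathcal A_{B_r(z)}$. Define the defect
$$\mathsf d_t(A)=\eta\,\partial_t\rho_t(A)-i\rho_t(\mathcal L^\varepsilon_tA).$$

We need crude bounds on time derivatives. For real $|u|\le n$, the first two $t$-derivatives of $X(u)$ are bounded by $C\ell^C$ in $\|\cdot\|_0$. This follows from the series estimate of Section 4.3, with the index shifted by at most two. The same bound holds for $P$, by Duhamel's formula for $\tau_u$ and (F1)–(F3).

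Duhamel's formula in $\mathcal A_{Z^+}$ then bounds the first two $t$-derivatives of every gate by $C\ell^C$. Counting the gates in the light cone, we get
$$\|\partial_t^k\beta_tA\|\le C\ell^C(1+r)^{kd}\|A\|\qquad(A\in\mathcal A_{B_r(z)},\ k=1,2).\tag{15}$$

**Proposition 11.** $\mathsf d_t(A)\approx0$ for all $A\in\mathcal D_{4R}(z)$ with $\|A\|\le1$.

*Proof.* We may assume $A=A^*$. Say that $B$ has *sharp value* $q$ in a state if the expectation of $(B-q)^2$ is negligible.

Let $h$ be the local model of $H+X(u)$ and let $Y=B_{5R}$. By (1), Lemma 4, (11) and (14),
$$\mathfrak V_{t,u}A\approx\mathcal U^Y_{0,u}A\ \text{ in }\mathcal A,\qquad\mathcal U^Y_{0,u}A\approx\mathcal U^h_uA\ \text{ on }\mathcal K.$$
Lemma 6(a) and Proposition 10 now show, for $|u_0|\le1$, that
$$\int_\gamma\mathfrak V_{t,u_0+u}A\quad\text{has sharp value }\rho_t(\mathfrak V_{t,u_0}A)\text{ in }\rho_t.\tag{16}$$

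Put $t'=t+\eta u_0$ and $\bar A=\int_\gamma\mathfrak V_{t',u}A$. By (16) at time $t'$, $\bar A$ has sharp value $\rho_{t'}(A)$ in $\rho_{t'}$. The cocycle identities give
$$\mathfrak U_{t,t'}\,\mathfrak V_{t',u}=\mathfrak V_{t,u_0+u}\,\mathfrak g_{t,t'}.$$
Apply (16) at time $t$ to $\mathfrak g_{t,t'}A\in\mathcal D_{4R}(z)$. It shows that $\bar A$ has sharp value $\rho_t(\mathfrak U_{t,t'}A)$ in $\rho_t\circ\mathfrak U_{t,t'}$. Up to a negligible error, $\bar A$ is a self-adjoint element of $\mathcal D_{5R}(z)$.

For $B\in\mathcal D_{5R}(z)$, let
$$E_B(u)=\rho_{t+\eta u}(B)-\rho_t(\mathfrak U_{t,t+\eta u}B).$$
Then $E_B(0)=0$, and $|E_B'|+|E_B''|\le C\ell^C\|B\|$ by (15), (F1) and (F3). For $|u_0|\le(C\ell^C)^{-1}$, the two states are therefore at distance at most $1$ on $\mathcal D_{5R}(z)$. Lemma 7 gives $|E_A(u_0)|\le Ce^{-cn}$.

Taking $u_0=e^{-cn/2}$, we conclude that
$$|\mathsf d_t(A)|=|E_A'(0)|\le Ce^{-cn}/u_0+C\ell^Cu_0\approx0.\qquad∎$$

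## 8. From boxes to all observables

**Proposition 12.** There is $p$ such that $|\mathsf d_t(A)|\le Ce^{-cn}\|A\|_{p,z}$ for all $A\in\mathcal D$ and all $z$.

*Proof.* Fix $t$. Call a linear map $T$ on $\mathcal D$ *tame* if for each $\nu$ there are $C,\nu'$ with $\|TA\|_{\nu,x}\le C\ell^C\|A\|_{\nu',x}$, uniformly in $x$ and in all parameters.

The Liouvillians of $H,\dot H,H^1,V,\Psi$ and the maps $\mathcal I,\beta^{\pm1}$ are tame. So is $\dot\beta$: apply (15) to the telescoping series formed from $\mathbb E_{B_r(x)}A$. This also shows that $\beta_tA$ is differentiable for $A\in\mathcal D$.

Call $B\in\mathcal D$ *$r$-localized at $x$* if $\|B\|_{\nu,x}\le C_\nu\ell^{C_\nu}$ for all $\nu$ and $B\approx\mathbb E_{B_r(x)}B$. Here $r=O(\ell)$. The elementary inequality $\|A\|_{\nu,x}^2\le9\|A\|\|A\|_{2\nu,x}$ shows that the truncation error is then negligible in every decay norm. It therefore stays negligible under tame maps. This has four consequences:

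- Products of $r$-localized elements at $x$ are $r$-localized.
- The maps $\beta^{\pm1}$ and $\dot\beta$ increase $r$ by at most $R$.
- The Liouvillians of $H,\dot H,H^1,V$ increase $r$ by at most $\ell$, by (R).
- $\mathsf d(A)\approx0$ for every $4R$-localized $A$, by Proposition 11.

*Step 1. Every tame derivation $\delta$ satisfies*
$$\omega(\delta B)=\omega(\delta\,i\mathcal L_H\mathcal IB).\tag{17}$$
By (3), it suffices to show $\omega(\delta Y)=0$ for $Y=\mathcal FB$. Note that $Y\Omega=Y^*\Omega=0$.

On $\mathcal D_r(z)$ we have $\delta=[D_r,\cdot\,]$, where $D_r=\int\delta(U)U^*\,dU$ is a Haar integral over the unitary group of $\mathcal D_r(z)$. By tameness, $\|D_r\|$ grows at most polynomially in $r$. With $Y_r=\mathbb E_{B_r(z)}Y$, it follows that
$$\omega(\delta Y)=\lim_r\omega([D_r,Y_r])=\lim_r\omega([D_r,Y_r-Y])=0.$$

*Step 2. Reduction to a short-range derivation.* Define the tame $*$-derivations
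$$\delta_0=\eta\dot\beta\beta^{-1}-i\beta\mathcal L^\varepsilon\beta^{-1},\qquad\delta_1=[\delta_0,i\mathcal L_H]-i\eta\mathcal L_{\dot H}.$$
By (F3),
$$\mathsf d(\beta^{-1}B)=\eta\dot\omega(B)+\omega(\delta_0B)=\omega\big((i\eta\mathcal L_\Psi+\delta_0)B\big).$$
Differentiating $\omega_t\circ\mathcal L_{H_t}=0$ gives $\dot\omega\circ\mathcal L_H=-\omega\circ\mathcal L_{\dot H}$. Hence
$$\mathsf d(\beta^{-1}i\mathcal L_HB)=\omega(\delta_1B).\tag{18}$$
Applying (17) twice, we obtain
$$\mathsf d(A)=\omega(\delta_1\mathcal I\beta A)=\omega(\delta_1\,i\mathcal L_H\,\mathcal I^2\beta A).\tag{19}$$

*Step 3. The estimate.* Let $o_x=\mathcal F_nH_x$. Then $o_x\Omega\approx0$. Since $\tau_u$ commutes with $\mathcal L_H$, we have $\mathcal L_H=\sum_x[o_x,\cdot\,]$. The Gaussian has negligible mass outside $[-n,n]$, so Lemma 4 and (1) show that $o_x$ is $2\ell$-localized at $x$.

Therefore $y_x=\delta_1o_x$ is self-adjoint and $(2R+4\ell)$-localized. The element $\beta^{-1}i\mathcal L_H(y_xo_x)$ is $4R$-localized. By (18),
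$$\|y_x\Omega\|^2=\omega\big(\delta_1(y_xo_x)\big)-\omega\big((\delta_1y_x)\,o_x\big)\approx0.$$

For any $B\in\mathcal D$,
$$\omega(\delta_1[o_x,B])=\omega([y_x,B])+\omega([o_x,\delta_1B]).$$
For a suitable fixed $\nu$, the right side is at most $Ce^{-cn}\|B\|_{\nu,z}$ in modulus. By tameness and (F1), the left side is at most $C\ell^C(1+|x-z|)^{-2d-2}\|B\|_{\nu,z}$.

Take the geometric mean of these two bounds and sum over $x$. This gives $|\omega(\delta_1\mathcal L_HB)|\le Ce^{-cn}\|B\|_{\nu,z}$. Now (19) proves the proposition. ∎

**Proof of Theorem 1, part 1.** The states $\rho_t$ are gauge-invariant, and $\mathfrak U$ commutes with gauge transformations. Gauge averaging does not increase the decay norms, so we may assume $A\in\mathcal D$.

Put $T=|t-t_0|/\eta$. By Proposition 12 and (F2), there is $q\ge1$ such that
$$|\rho_t(A)-\rho_{t_0}(\mathfrak U_{t_0,t}A)|=\frac1\eta\Big|\int_{t_0}^t\mathsf d_s(\mathfrak U_{s,t}A)\,ds\Big|\le Ce^{-cn}\,T(1+T)^q\|A\|_{p,z}.$$
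For $T\le e^{cn/(2q)}$, this is at most $Ce^{-cn/2}\,T\|A\|_{p,z}$. For larger $T$, the left side is at most $2\|A\|\le2e^{-cn/(2q)}\,T\|A\|$. Since $n=\lfloor c_0\Xi\rfloor$, the theorem follows. ∎

## 9. Proof of Theorem 3

Use one fermion mode per site. Choose disjoint cubes $Z_j$ of even side $L_j$, and put $N_j=L_j^d$. Split each cube into a left and a right half along the first coordinate. Let $q_x=\hat n_x$ on the left half and $q_x=1-\hat n_x$ on the right half. Fix $x_j\in Z_j$ and set
$$H^0=\sum_j\Big(q_{x_j}+\sum_{\langle x,y\rangle\subset Z_j}(q_x-q_y)^2\Big)+\sum_{x\notin\bigcup_jZ_j}\hat n_x,$$
where $\langle x,y\rangle$ runs over nearest-neighbour pairs.

In $Z_j$, the configuration $|0\rangle$ with all $q_x=0$ has energy $0$. The configuration $|1\rangle$ with all $q_x=1$ has energy $1$. All other configurations have energy at least $1$. Both $|0\rangle$ and $|1\rangle$ contain $N_j/2$ particles, so $T_j=|1\rangle\langle0|\in\mathcal A_{Z_j}$ is gauge-invariant. Put $\Sigma_j=T_j+T_j^*$.

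Let $f$ be a Gevrey-$\sigma$ function with $0\le f\le1$, $f=0$ for $t\le0$ and $f=1$ for $t\ge1$. Except in (c), take $L_j=2j$ and $w_j=\frac14e^{-2\mu L_j^b}$. The four systems are as follows; perturbations not listed are zero.

- (a) $H_t=H^0$ and $H^1_t=f(t)\sum_j\big(w_j\Sigma_j-\sum_{x\in Z_j}q_x\big)$.
- (b) $H_t=H^0$, $H^1_t=f(t)\sum_jw_j\Sigma_j$, and $v_t(x)$ is $f(t)$ times the first coordinate of $x$.
- (c) $H_t=H^0+f(t)\sum_jw_j(e^{-ijt}T_j+e^{ijt}T_j^*)$, with $L_j=2$ and $w_j=\frac14e^{-j^{1/\sigma}}$.
- (d) $H_t=H^0+f(t)\sum_j\big(w_j\Sigma_j+(1-\cos t)\sum_{x\in Z_j}q_x\big)$.

All four satisfy (R). For (c), use $\sup_jj^ke^{-j^{1/\sigma}}\le C^kk!^\sigma$.

The cubes are decoupled. In each cube, $H_t$ has a unique ground state with gap at least $1/2$. This state lies in $\operatorname{span}\{|0\rangle,|1\rangle\}$, and its expectation of $q_x$ is $O(w_j^2)$. Let $\omega_t$ be the product of these states with the vacuum outside the cubes. The time derivatives of the factors are summable in norm, so (G) holds.

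The evolved state of $Z_j$ stays in this two-dimensional space, and its expectation of $q_x$ is the population of $|1\rangle$. Suppose the evolution between two times exchanges the two populations up to $o(1)$. Then at one of these times the population of $|1\rangle$ is at least $1/2-o(1)$. So for large $j$, breakdown occurs by the later time.

**Cases (a) and (b).** Take $\varepsilon_j=1/N_j$ in (a) and $\varepsilon_j=4/(N_jL_j)$ in (b). For $t\ge1$, the two diagonal energies are equal. The populations are therefore exchanged in microscopic time $\pi/(2\varepsilon_jw_j)\le e^{CL_j^b}$. This gives both bounds.

For the last statement of the theorem, use system (a) with $w_j=\pi/(2\varepsilon_jF(\varepsilon_j))$. This sequence decays faster than every power of $L_j$, as [1] requires.

**Case (c).** Take $\eta_j=1/j$. For $t\ge1$, in the frame that rotates $|1\rangle$ by $e^{-ijt}$, the Hamiltonian is $w_j\Sigma_j$. Hence $T_*\le j+\pi/(2w_j)$.

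**Case (d).** Drop the index $j$. Take $\eta=1/k$ with $k=\lfloor\mu L^b\sqrt N/4\rfloor$, and put $\nu=k(N+1)$. For $t\ge1$, the generator in the interaction picture is
$$kw\big(e^{i(\nu t-kN\sin t)}\,T+\text{h.c.}\big).$$
It is $2\pi$-periodic. Its mean is $kw\mathcal J\Sigma$, where $\mathcal J=J_\nu(kN)$ is a Bessel function. By the Dyson series, the propagator over one period is
$$e^{-2\pi ikw\mathcal J\Sigma}+O(k^2w^2).\tag{20}$$

We need a lower bound on $\mathcal J$. The function $y(s)=J_\nu(\nu e^{-s})$ is positive for $s\ge0$ and satisfies $y(0)\ge c\nu^{-1/3}$ [17, §§8.2, 15.3]. Bessel's equation reads $y''=\nu^2(1-e^{-2s})y$.

So $r=-y'/y$ satisfies $r'\ge r^2-M^2$ on $[0,2/N]$, where $M=2\nu/\sqrt N$. Suppose $r>M+N$ at some point of $[0,1/N]$. Then $(r-M)'\ge(r-M)^2$ from that point on, and $r$ blows up before $2/N$. This contradicts $y>0$. Thus $r\le M+N$ on $[0,1/N]$, and
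$$\mathcal J=y\big(\log(1+1/N)\big)\ge c\,\nu^{-1/3}e^{-4k/\sqrt N}\ge c\,\nu^{-1/3}e^{-\mu L^b}.$$

In particular, $kw/\mathcal J\to0$. By (20), the propagator over $m=\lceil(4kw\mathcal J)^{-1}\rceil$ periods is $-i\Sigma+o(1)$. Hence $T_*\le2\pi k(m+1)\le e^{CL^b}$. Since $k$ is of order $L^{b+d/2}$, we have $L^b\le C\eta^{-a_*}$. ∎

## References

1. L. Becker, S. Teufel, M. Wesle, *The generalized adiabatic theorem for extended lattice systems*, arXiv:2510.20914.
2. L. Becker, S. Teufel, M. Wesle, *Automorphic equivalence within gapped phases of infinitely extended fermion systems*, arXiv:2507.13321.
3. S. Bachmann, W. De Roeck, M. Fraas, *The adiabatic theorem and linear response theory for extended quantum systems*, arXiv:1705.02838.
4. S. Teufel, *Non-equilibrium almost-stationary states and linear response for gapped quantum systems*, arXiv:1708.03581.
5. J. Henheik, S. Teufel, *Adiabatic theorem in the thermodynamic limit: Systems with a gap in the bulk*, arXiv:2012.15239.
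6. C. Yin, A. Lucas, *Prethermalization and the local robustness of gapped systems*, arXiv:2209.11242.
7. D. Abanin, W. De Roeck, W. W. Ho, F. Huveneers, *A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems*, Commun. Math. Phys. 354 (2017).
8. M. Gallone, *On exponentially long prethermalization timescales in isolated quantum systems*, arXiv:2604.13781.
9. C. Yin, F. M. Surace, A. Lucas, *Theory of metastable states in many-body quantum systems*, arXiv:2408.05261.
10. G. Nenciu, *Linear adiabatic theory. Exponential estimates*, Commun. Math. Phys. 152 (1993).
11. X.-H. Yu, Z. Chen, L. Lin, *Bath-assisted cooling without resets*, arXiv:2609.40328.
12. A. Joye, H. Kunz, C.-E. Pfister, *Exponential decay and geometric aspect of transition probabilities in the adiabatic limit*, Ann. Phys. 208 (1991).
13. M. B. Hastings, X.-G. Wen, *Quasi-adiabatic continuation of quantum states*, arXiv:cond-mat/0503554.
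14. T. J. Osborne, *Simulating adiabatic evolution of gapped spin systems*, Phys. Rev. A 75 (2007).
15. A. Kitaev, *Anyons in an exactly solved model and beyond*, Ann. Phys. 321 (2006), Appendix D.
16. M. B. Hastings, T. Koma, *Spectral gap and exponential decay of correlations*, Commun. Math. Phys. 265 (2006). For time-dependent fermionic interactions: B. Nachtergaele, R. Sims, A. Young, *Lieb–Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems*, Contemp. Math. 717 (2018).
17. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
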